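# Nonlinearly stable and unstable perturbations of complex solitons in the Bullough-Dodd model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Correa, Fring and Taira found that the $\mathcal{PT}$-symmetric complex soliton of the Bullough-Dodd model is stable against individual linear modes. We determine the evolution of all sufficiently small complex perturbations in $W^{2,1}\times W^{1,1}$ under the full nonlinear equation. Each perturbation defines a complex velocity and a complex internal frequency. If both are real, the solution stays uniformly close to a travelling soliton for all times and converges to an exact wobbling soliton. Otherwise it blows up in finite time, and for generic perturbations we compute this time to leading order. Every $\mathcal{PT}$-symmetric perturbation belongs to the first class. This last statement fails when smallness is measured in $W^{2,r}\times W^{1,r}$ for any $r>1$.

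## 1. Introduction

Complex solitons of integrable field theories can have real energies as a consequence of an antilinear symmetry. Their energy functional is not bounded below, however, so its conservation does not control perturbations. A basic example is the Bullough-Dodd equation

$$\ddot\varphi-\varphi''+e^{\varphi}-e^{-2\varphi}=0,\qquad \varphi(x,t)\in\mathbb C,\tag{1.1}$$

with its static type I soliton

$$\phi(x)=\ln\frac{\cosh z+2}{\cosh z-1},\qquad z=ib+\sqrt3\,x,\qquad 0<b<\pi .\tag{1.2}$$

We use the continuous logarithm with $\phi(-\infty)=0$. Up to translations and reflections, (1.2) covers all regular static type I solutions of Correa, Fring and Taira [1]. These authors solved the linearised eigenvalue problem by supersymmetry. They found a zero mode, a shape mode of frequency $3/2$ and a real continuum, and concluded that the soliton is linearly stable.

Less is known about the nonlinear problem. Fring [2] recently continued the shape mode to third order and showed that its second and third harmonics do not radiate, leaving open both an exact periodic continuation and nonlinear stability. For the related $a_n^{(1)}$ Toda theories, Khastgir and Sasaki [3] showed that exact solitons with complex rapidities become singular, and argued that a real fluctuation spectrum does not ensure stability. Long-time asymptotics for (1.1) were obtained for real solitonless data in [4], and for complex data by Tian and Tong [5]. The latter assume that the discrete Lax eigenvalues are paired by reflection in the ray $\arg\lambda=\pi/6$ and do not lie on it. The soliton (1.2) lies on that ray, and the pairing corresponds to a reality condition that generic perturbations turn out to violate.

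Here we classify a full neighbourhood of (1.2), with no assumption on scattering data. We find a necessary and sufficient condition for global existence, prove orbital and asymptotic stability whenever it holds, and show that $\mathcal{PT}$-symmetry enforces it. The strategy of mapping a neighbourhood of the vacuum onto a neighbourhood of a soliton is taken from work on other equations [6]. Two further difficulties arise in our case. The complex vacuum is not protected by a positive conserved quantity, and the transformation has to be used where its usual algebraic formula degenerates.

Section 2 collects the tools, namely the Cauchy problem, the Moutard transformation and the behaviour of small complex solutions. In section 3 we apply them to the soliton, stating the theorem in section 3.1 and proving it in the remaining subsections. Section 4 contains our conclusions.

## 2. Cauchy problem, Moutard transformations and complex radiation

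### 2.1 The Cauchy problem

Let $W^{n,r}$ be the space of complex functions on $\mathbb R$ whose derivatives of order at most $n$ lie in $L^r$, and put $X=W^{2,1}\times W^{1,1}$. We consider initial data that differ from those of $0$ or of $\phi$ by an element of $X$.

By d'Alembert's formula the free wave group acts continuously on $X$. The nonlinearity in the equation for the difference $y$ is holomorphic on $W^{1,1}$, with norm at most $C(\|y\|_\infty)\|y\|_{W^{1,1}}$. Picard iteration and Gronwall's inequality therefore give a local $C^1$ solution, which depends holomorphically on its data and continues as long as it stays bounded. Bounded solutions in a backward light cone are determined by the data on its base. We say that a solution *blows up* when its supremum norm becomes unbounded in finite time.

### 2.2 Moutard transformations

Subscripts $\pm$ denote the derivatives $\partial_\pm=\partial_x\pm\partial_t$. Let $u$ solve (1.1) and put $h=e^u$, so that $u_{+-}=h-h^{-2}$. This is the compatibility condition of

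$$\psi_{++}=u_+\psi_++\frac{\mu}{h}\psi_-,\qquad \psi_{+-}=h\psi,\qquad \psi_{--}=u_-\psi_-+\frac{1}{\mu h}\psi_+ .\tag{2.1}$$

For solutions $\psi,\chi$ with nonzero parameters $\mu,\nu$ we define

$$\mathcal B(\psi,\chi)=(\mu-\nu)\psi\chi+\frac2h\left(\nu\psi_+\chi_--\mu\psi_-\chi_+\right).$$

Equations (2.1) give

$$\mathcal B_\pm=\pm(\mu+\nu)(\psi_\pm\chi-\psi\chi_\pm),\qquad \mathcal B'=(\mu+\nu)(\dot\psi\chi-\psi\dot\chi).\tag{2.2}$$

Suppose that $\tau$ satisfies

$$\tau_\pm=\pm(\psi_\pm\chi-\psi\chi_\pm),\qquad (\mu+\nu)\tau=\mathcal B(\psi,\chi),\tag{2.3}$$

so that also $\tau_{+-}=\psi_+\chi_--\psi_-\chi_+$. We set

$$e^{\varphi}=h-2(\ln\tau)_{+-}=\frac{\sigma}{\tau^2},\qquad \sigma=h\tau^2-2\tau\tau_{+-}+2\tau_+\tau_- .\tag{2.4}$$

**Lemma 1.** *(a) Where $\tau\sigma\ne0$, the field $\varphi$ solves (1.1), and $F=\psi/\tau$, $G=\chi/\tau$ solve the system (2.1) of $\varphi$ with parameters $-\nu$ and $-\mu$, respectively.*

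*(b) If $\tau\sigma$ vanishes at the apex of a compact backward light cone and nowhere else in it, then $\varphi$ is unbounded in that cone.*

Part (a) is the twofold iteration of Tzitzéica's classical transformation [7]. We verify it because we need to include $\mu+\nu=0$.

*Proof.* Put $U=\psi_+/\psi$, $V=\psi_-/\psi$, $R=\tau/\psi$ and $h_1=h-2(\ln\psi)_{+-}=2UV-h$. Then

$$R_+=U(\chi-R)-\chi_+,\qquad R_-=\chi_--V(\chi+R),\qquad (\ln h_1)_+=u_+-2U+\frac{2\mu V^2}{hh_1}.$$

One more differentiation yields

$$R_{+-}=h_1R,\qquad R_{++}-(\ln h_1)_+R_+-\frac{\nu}{h_1}R_-=\frac{V}{h_1\psi}\left[(\mu+\nu)\tau-\mathcal B\right]=0 .$$

The equation for $R_{--}$ follows from the symmetry $\partial_+\leftrightarrow\partial_-$, $(\mu,\nu,\tau)\to(\mu^{-1},\nu^{-1},-\tau)$. Thus $R$ solves (2.1) for $h_1$ with parameter $\nu$, and cross-differentiation shows that $\ln h_1$ solves (1.1).

The special case $\chi=0$, $\tau=1$, $\nu=-\mu$ shows that $1/\psi$ solves the system of $h_1$ with parameter $-\mu$. Applying this case to $(h_1,R)$ in place of $(h,\psi)$ gives the assertions on $\varphi$ and $F$. Exchanging $\psi$ and $\chi$ gives the one on $G$. We divided by $\psi$, $h_1$, $R_+$ and $F_+$ on the way. This is harmless, since the assertions are rational identities in the parameters, fields and derivatives on the irreducible hypersurface $(\mu+\nu)\tau=\mathcal B$, with denominators containing only $\mu,\nu,h,\tau,\sigma$.

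For (b), suppose that $\varphi$ is bounded. The equations $F_{+-}=e^\varphi F$ and $G_{+-}=e^\varphi G$, integrated along characteristics, bound $F$, $G$ and their first derivatives in the cone. Since $(1/\tau)_\pm=\pm(FG_\pm-F_\pm G)$, the function $1/\tau$ is bounded too. Hence $\tau\neq0$ and $\sigma=0$ at the apex, so $\operatorname{Re}\varphi\to-\infty$, a contradiction. ∎

### 2.3 Uniform bounds for complex radiation

For $u=0$ and $\mu=\lambda^3$, the system (2.1) is solved by

$$e_\lambda=\exp\tfrac12\left[\lambda(x+t)+\lambda^{-1}(x-t)\right].$$

Let $\Gamma$ be the union of the six closed rays $\arg\lambda\in\frac\pi3\mathbb Z$, oriented outwards.

**Lemma 2.** *If the data of $u$ have sufficiently small norm $\varepsilon$ in $X$, then $u$ is global and $|u|\le C\varepsilon$. There are solutions $\psi_\lambda$ of (2.1) with $\mu=\lambda^3$, holomorphic in $\lambda\notin\Gamma$, such that*

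$$e_\lambda^{-1}(\psi_\lambda,\partial_+\psi_\lambda,\partial_-\psi_\lambda)=(1,\lambda,\lambda^{-1})+O(\varepsilon),\tag{2.5}$$

*uniformly in $(x,t)\in\mathbb R^2$ and locally uniformly in $\lambda$. At fixed $t$ the error tends to zero as $x\to-\infty$.*

*Proof.* We use the eigenfunctions of Beals and Coifman [8], with their Riemann-Hilbert problem serving as an a priori estimate. Let $H=\operatorname{diag}(0,1,-1)$, and let $P$ be the permutation matrix with $P_{12}=P_{23}=P_{31}=1$. For $\Psi=(\psi,\psi_+/\lambda,\lambda\psi_-/h)^T$ the system (2.1) reads

$$\Psi_+=(\lambda P+u_+H)\Psi,\qquad \Psi_-=\lambda^{-1}e^{uH}P^{-1}e^{-uH}\Psi .$$

Write a matrix solution as $me^{\Lambda}$, where $\Lambda=Kx+\tilde Kt$ and $K,\tilde K=\frac12(\lambda P\pm\lambda^{-1}P^{-1})$. Then

$$m'=[K,m]+Qm,\qquad \dot m=[\tilde K,m]+\tilde Qm,\tag{2.6}$$

$$Q,\tilde Q=\tfrac12u_+H\pm\tfrac1{2\lambda}\left(e^{uH}P^{-1}e^{-uH}-P^{-1}\right).$$

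From now on matrix entries refer to the eigenbasis of $P$. In that basis $H$ is off-diagonal and $K$ has diagonal entries $k_j$, with

$$\operatorname{Re}k_j=\tfrac12(|\lambda|+|\lambda|^{-1})\cos(\arg\lambda+2\pi j/3).$$

For $\tilde K$ the prefactor is $\frac12(|\lambda|-|\lambda|^{-1})$ instead. The $\operatorname{Re}k_j$ are distinct off $\Gamma$, and on each ray exactly two of them coincide.

Call a solution of the first equation in (2.6) *normalised* if it is bounded in $x$ and tends to $I$ as $x\to-\infty$. For $\lambda\notin\Gamma$ these are the bounded solutions of

$$m_{ij}(x)=\delta_{ij}+\int_{\mp\infty}^xe^{(k_i-k_j)(x-y)}(Qm)_{ij}(y)\,dy,\tag{2.7}$$

with lower limit $-\infty$ exactly when $\operatorname{Re}k_i\le\operatorname{Re}k_j$. All exponentials have modulus at most one. For a potential that is small in $L^1$, the equation is therefore a contraction. Its solution is holomorphic in each sector and, at fixed $x$, continuous up to the rays.

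*Large and small $\lambda$.* Choose a constant matrix $H_1$ with $[P,H_1]=-H$. The substitution $m=(I+\lambda^{-1}u_+H_1)n$ removes the term $\frac12u_+H$ and leaves a potential of $L^1$-norm $O(|\lambda|^{-1})$. Similarly, $e^{-uH}m$ has the potential

$$-\tfrac12u_-H+\tfrac\lambda2\left(e^{-uH}Pe^{uH}-P\right),$$

which the factor $I+\lambda u_-H_2$ with $[P^{-1},H_2]=H$ reduces to $O(|\lambda|)$ in $L^1$. At $t=0$ these bounds carry an additional factor $\varepsilon$. We obtain a unique normalised solution for all $\lambda\notin\Gamma$, with

$$|m-I|\le C\varepsilon|\lambda|^{-1}\quad(|\lambda|\ge\tfrac12),\qquad |e^{-uH}m-I|\le C\varepsilon|\lambda|\quad(|\lambda|\le2).\tag{2.8}$$

Extend $m$ to the interval of existence of $u$ by the second equation in (2.6). It remains normalised, because on compact time intervals $\tilde Q$ is bounded and tends to zero uniformly as $x\to-\infty$. The same two substitutions then show, at every such time, that

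$$m=I+O(\lambda^{-1})\quad(\lambda\to\infty),\qquad m=e^{uH}+O(\lambda)\quad(\lambda\to0).$$

So far the constants here may depend on $t$.

*The jump.* The boundary values from the left and right of $\Gamma$ solve the same linear system. Hence $m^+=m^-(I+w)$ with $w=e^\Lambda w_0(\lambda)e^{-\Lambda}$. By (2.8), $w$ is bounded in $x$ at $t=0$, so $w_{ij}=0$ unless $\operatorname{Re}k_i=\operatorname{Re}k_j$. The remaining entries have moduli independent of both $x$ and $t$. Thus (2.8) gives, at all times,

$$|w(s)|\le C\varepsilon\min(|s|,|s|^{-1}),\qquad s\in\Gamma .$$

Cauchy's formula in the six sectors yields

$$m(\lambda)=I+\frac1{2\pi i}\int_\Gamma\frac{m^-(s)w(s)}{s-\lambda}\,ds,\qquad m^--I=\mathcal C(m^-w),\tag{2.9}$$

where $\mathcal C$ is the right boundary value of the Cauchy integral. This operator is bounded on $L^2(\Gamma)$: on one ray it is a Fourier projection up to sign, and between different rays its kernel is $O((|s|+|\lambda|)^{-1})$, so that Hilbert's inequality applies.

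We already know that $m^--I\in L^2(\Gamma)$. The second equation in (2.9) therefore gives $\|m^--I\|_2\le C\varepsilon$, now with $C$ independent of $x$ and $t$. Since $w(s)/s$ is $O(\varepsilon)$ in $L^1\cap L^2$, the first equation gives $|m-I|\le C\varepsilon$ in each closed subsector. Letting $\lambda\to0$ we find $|e^{uH}-I|\le C\varepsilon$. By continuity $|u|\le C\varepsilon$, so $u$ is global.

Finally, applying $me^\Lambda$ to the eigenvector $(1,1,1)^T$ of $P$ defines $\psi_\lambda$ and gives (2.5). ∎

### 2.4 Decay of complex radiation

We say that $(x_n,t_n)$ *escapes in the direction $d$* if $R_n=|(x_n,t_n)|\to\infty$ and $(x_n,t_n)/R_n\to d$.

**Lemma 3.** *Along such a sequence $u\to0$, and the left-hand side of (2.5) tends to $D(\lambda)(1,\lambda,\lambda^{-1})$. The scalar function $D=1+O(\varepsilon)$ depends only on $u$ and $d$.*

*Proof.* On each ray $w$ has a $2\times2$ and a $1\times1$ block. Its diagonal is independent of $n$, and its two off-diagonal entries are fixed functions multiplied by $e^{\pm i\Theta_n}$, where

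$$\Theta_n=\tfrac{\sqrt3}2\left[(x_n+t_n)|s|-(x_n-t_n)|s|^{-1}\right].$$

The limit $\Theta=\lim\Theta_n/R_n$ has at most one stationary point as a function of $|s|$. We claim that for $F\in L^2$ supported on one ray,

$$\mathcal C(Fe^{\pm i\Theta_n})=-\mathbf 1_{\{\pm\Theta'<0\}}Fe^{\pm i\Theta_n}+o(1)\quad\text{in }L^2(\Gamma).\tag{2.10}$$

By density and linearity we may take $F$ smooth, with compact support in an interval on which $\Theta'\neq0$. One integration by parts bounds the Fourier transform of $Fe^{\pm i\Theta_n}$ by $C/(R_n+|\xi|)$ at frequencies $\xi$ whose sign is opposite to that of $\pm\Theta'$. On the ray itself $\mathcal C$ is minus the projection onto negative frequencies, which proves (2.10) there. On the other rays an integration by parts gives the bound $CR_n^{-1}(1+|s|)^{-1}$.

Now expand $m^-=\sum_{l\ge0}M_l$ with $M_0=I$ and $M_{l+1}=\mathcal C(M_lw)$. For $l\ge1$ we have $\|M_l\|_2\le(C\varepsilon)^l$, uniformly in $n$. Induction with (2.10) shows that

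$$M_l=e^\Lambda M_l^de^{-\Lambda}+o(1)\quad\text{in }L^2(\Gamma),$$

where $M_l^d$ depends on the sequence only through $d$ and has the block form of $w$ on each ray. Indeed, up to $o(1)$ the diagonal part of $M_lw$ is independent of $n$, and (2.10) applies to its off-diagonal part.

Insert this expansion into the first equation of (2.9). By the Riemann-Lebesgue lemma the off-diagonal contributions tend to zero, so $m(\lambda)$ tends to a diagonal matrix determined by $d$. This also holds for the value $e^{uH}$ at $\lambda=0$. Thus $[P,e^{uH}]\to0$, which forces $u\to0$. The statement on (2.5) follows. ∎

## 3. The type I soliton of the Bullough-Dodd model

### 3.1 Wobbling solitons and the stability theorem

We first apply Lemma 1 to the vacuum. Take complex parameters $(\beta,\vartheta,A_1,A_2)$ near $(ib,0,0,0)$, and let $\delta$ be the small solution of

$$A_1A_2=\tan3\delta\,\cot^3\alpha,\qquad \alpha=\tfrac\pi3+\delta .\tag{3.1}$$

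Then $\delta=\sqrt3A_1A_2+O(|A_1A_2|^2)$ is holomorphic in $A_1A_2$, and it is real exactly when $A_1A_2$ is real. Put

$$p=e^{\vartheta+i(\pi/6+\delta)},\qquad \tilde p=e^{-2\pi i/3}p,\qquad q=e^{\vartheta-i(\pi/6+\delta)},\qquad\tilde q=e^{2\pi i/3}q,$$

$$\gamma=e^{\beta/2}\sqrt{i\cot(\tfrac\pi6+\delta)},\qquad a_j=i\gamma^{-1}e^{\beta/2}A_j\tan\alpha .$$

With $\mu=p^3$ and $\nu=q^3$ we choose

$$\psi=\gamma e_p+a_2e_{\tilde p},\qquad \chi=\gamma e_q+a_1e_{\tilde q}.\tag{3.2}$$

A pair $(e_\lambda,e_\kappa)$ contributes $\frac{\lambda-\kappa}{\lambda+\kappa}e_\lambda e_\kappa$ to $\tau$. This coefficient equals $i\tan(\frac\pi6+\delta)$ for $(p,q)$, it equals $-i\cot\alpha$ for the two mixed pairs, and it equals $-i\cot\delta$ for $(\tilde p,\tilde q)$. The identity $\tan3\delta=\tan\delta\,\tan(\frac\pi3-\delta)\tan\alpha$ turns (3.1) into $a_1a_2=i\tan\delta$, so the pole at $\delta=0$ cancels. Hence (2.3) holds, by continuity also at $\delta=0$, for $\tau=e_{\tilde p}e_{\tilde q}T_w$ with

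$$T_w=Y_0+Y_1+Y_2+Y_3,\qquad Y_0=1,\qquad Y_{1,2}=A_{1,2}e^{\beta/2}E_{1,2},\qquad Y_3=-e^\beta E_1E_2=-e^Z.\tag{3.3}$$

Here

$$E_j=e^{\sqrt3(x\cosh\theta_j+t\sinh\theta_j)},\qquad\theta_{1,2}=\vartheta\pm i\alpha,\qquad Z=\beta+2\sqrt3\cos\alpha\,(x\cosh\vartheta+t\sinh\vartheta).$$

We call $\varphi_w=\ln[1-2(\ln T_w)_{+-}]$ a *wobbling soliton*. It is the known two-soliton solution [7, 9], written in coordinates that remain regular at the point $(ib,0,0,0)$, where it reduces to $\phi$.

For real $\vartheta$ and $A_1A_2$ it moves with velocity $v=-\tanh\vartheta$. In its rest frame it is periodic, with frequency

$$\Omega=\sqrt3\sin\alpha=\tfrac32\left(1+A_1A_2\right)+O(|A_1A_2|^2).\tag{3.4}$$

We shall see that $A_1,A_2$ are the amplitudes of $e^{\pm3it/2}\Phi_1$, where

$$\Phi_1=\frac{1+2e^{-\phi}}{\sinh(z/2)}$$

is the shape mode of [1]. An amplitude $a$ in the normalisation of [2] corresponds to $A_1=A_2=\sqrt3a/4$. Then (3.4) gives $\Omega=\frac32+\frac9{32}a^2+\dots$, in agreement with the perturbative value found there.

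We can now state our result. All constants may depend on $b$.

**Theorem.** *Let $\varphi$ solve (1.1) with $\varphi(\cdot,0)=\phi+f$ and $\dot\varphi(\cdot,0)=g$, and put $\varepsilon=\|(f,g)\|_X$. There are $\varepsilon_0>0$ and holomorphic functions on the ball $\varepsilon<\varepsilon_0$,*

$$\vartheta=-\frac1{6\sqrt3}\int\phi'g\,dx+O(\varepsilon^2),\qquad A_{1,2}=\frac1{8\sqrt3}\int\Phi_1\left(f\mp\tfrac{2i}3g\right)dx+O(\varepsilon^2),\tag{3.5}$$

*such that i)–iii) hold on this ball.*

*i) If $\vartheta$ and $A_1A_2$ are real, then $\varphi$ is global and*

$$\sup_{x,t}|\varphi(x,t)-\phi(x-vt)|\le C\varepsilon,\qquad v=-\tanh\vartheta .\tag{3.6}$$

*Moreover, $\sup_x|\varphi-\varphi_w^\pm|\to0$ as $t\to\pm\infty$. Here $\varphi_w^\pm$ are wobbling solitons with the same $\vartheta$ and $A_1A_2$, with $\beta^\pm=ib+O(\varepsilon)$ and $A_j^\pm=A_j(1+O(\varepsilon))$.*

*ii) Otherwise $\varphi$ blows up in finite time, both forwards and backwards. Such data form an open dense subset of the ball. If $(f,g)=\varepsilon(f_1,g_1)$ with $(f_1,g_1)$ fixed and $k=-\frac16\operatorname{Im}\int\phi'g_1\,dx\ne0$, then as $\varepsilon\to0$ the forward blow-up time is*

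$$t_*=\frac{\pi-b}{k\varepsilon}+O(1)\quad(k>0),\qquad t_*=\frac{b}{|k|\varepsilon}+O(1)\quad(k<0).\tag{3.7}$$

*iii) Case i) occurs for every $\mathcal{PT}$-symmetric perturbation, that is, whenever $f(x)=\overline{f(-x)}$ and $g(x)=-\overline{g(-x)}$.*

*iv) For each $r>1$ there are smooth, compactly supported, $\mathcal{PT}$-symmetric perturbations of arbitrarily small norm in $W^{2,r}\times W^{1,r}$ for which $\varphi$ blows up.*

### 3.2 Wobbling solitons on a radiation background

Let $u$ be as in Lemma 2, with data of norm $O(\varepsilon)$, and replace each $e_\lambda$ in (3.2) by $\psi_\lambda$. We need estimates for $\tau$ that are uniform as $\mu+\nu\to0$.

Let $\lambda$ lie within distance $1/10$ of $e^{i\pi/6}$ or $-i$, and $\kappa$ within distance $1/10$ of $e^{-i\pi/6}$ or $i$. Define $\rho$ by

$$\mathcal B(\psi_\lambda,\psi_\kappa)=(\lambda-\kappa)(\lambda^2-\lambda\kappa+\kappa^2)\,e_\lambda e_\kappa\,(1+\rho).\tag{3.8}$$

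For the pair of discs centred at $(-i,i)$ the polynomial factor does not vanish, and (2.5) gives $\rho=O(\varepsilon)$.

For the other three pairs it has a simple zero on one of the lines $\lambda=e^{\pm i\pi/3}\kappa$. On that line $\lambda^3+\kappa^3=0$, so $\mathcal B$ is constant by (2.2). For these pairs $e_\lambda e_\kappa\to0$ as $x\to-\infty$, so the constant is zero. Hence $\rho$ is holomorphic across the line. Cauchy's formula in $\lambda$ then gives $\rho=O(\varepsilon)$ on the discs of half the radius, uniformly in $(x,t)$. Together with Lemma 3 and dominated convergence, it also gives $1+\rho\to D(\lambda)D(\kappa)$ along escaping sequences.

By (2.2),

$$\partial_\pm\left[e_\lambda e_\kappa(1+\rho)\right]=\pm\frac{\lambda+\kappa}{\lambda-\kappa}\left(\psi_\kappa\partial_\pm\psi_\lambda-\psi_\lambda\partial_\pm\psi_\kappa\right).$$

The mixed derivative is likewise bilinear in $\partial_\pm\psi_\lambda$ and $\partial_\pm\psi_\kappa$. Lemmas 2 and 3 therefore show that $\rho_\pm$ and $\rho_{+-}$ are uniformly $O(\varepsilon)$ and tend to zero along escaping sequences.

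Let $\rho_0,\dots,\rho_3$ be the values of $\rho$ at $(\tilde p,\tilde q)$, $(p,\tilde q)$, $(\tilde p,q)$ and $(p,q)$. Then

$$\tau=e_{\tilde p}e_{\tilde q}T,\qquad T=\sum_{j=0}^3Y_j(1+\rho_j)\tag{3.9}$$

satisfies (2.3) for $\delta\ne0$, and by continuity also for $\delta=0$. The transformed field is

$$e^\varphi=\frac{S}{T^2},\qquad S=hT^2-2TT_{+-}+2T_+T_- .\tag{3.10}$$

### 3.3 Completeness of zero modes, shape modes and radiation

Next we show that (3.10) produces every solution that starts near $\phi$. Consider the map

$$\mathcal F:\big((u,\dot u)|_{t=0},\beta,\vartheta,A_1,A_2\big)\longmapsto(\varphi-\phi,\dot\varphi)|_{t=0}$$

near the base point $(0,ib,0,0,0)\in X\times\mathbb C^4$.

*Holomorphy.* Let $\mathcal A$ be the Banach algebra of Cauchy data $(F,\dot F)$ with $F\in L^\infty$ and $F',\dot F\in W^{1,1}$, multiplied by the Leibniz rule. Then $X$ is the ideal on which $F\in L^1$.

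For the values of $\lambda$ in use, the off-diagonal kernels in (2.7) decay exponentially, so the off-diagonal part of $m$ lies in $L^1$. Equations (2.6) then show that the entries of $m$ lie in $\mathcal A$. By the Neumann series they depend holomorphically on $\lambda$ and on the data, and by Cauchy's formula so do the $\rho_j$.

At $t=0$ the functions $Y_j/(1-e^Z)$ are regular, converge exponentially at infinity and are holomorphic with values in $\mathcal A$. Also $T/(1-e^Z)$ is close to $1$ in $\mathcal A$. The bilinear formulas for $\tau_\pm$ and $\tau_{+-}$ now show that $\tau_\pm/\tau$, $\tau_{+-}/\tau$ and $e^\varphi$ are holomorphic with values in $\mathcal A$. Moreover, $e^\varphi-h=-2\partial_-(\tau_+/\tau)$ is holomorphic with values in $L^1$. Hence $\varphi-\phi=\ln[1+e^{-\phi}(e^\varphi-e^\phi)]$ is holomorphic with values in $X$.

*Variation of the parameters.* Put $c=\coth(z/2)$, so that

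$$c'=\tfrac{\sqrt3}2(1-c^2),\qquad e^\phi=1-\sqrt3c'=\tfrac12(3c^2-1),\qquad\phi'=\sqrt3c\,(e^{-\phi}-1).$$

Differentiating $\varphi_w$ at the base point gives

$$\partial_\beta\varphi=\phi'/\sqrt3,\qquad\partial_\vartheta\varphi=t\phi',\qquad\partial_{A_{1,2}}\varphi=e^{\pm3it/2}\Phi_1 .\tag{3.11}$$

*Variation of the radiation.* We now work to first order in $u$, so that $u_{+-}=3u$. Write

$$u=\mathcal D_0y,\qquad \mathcal D_0=(\partial_x+\sqrt3)(\partial_x+\tfrac{\sqrt3}2).$$

The operator $\mathcal D_0:W^{n+2,1}\to W^{n,1}$ is an isomorphism, and $y_{+-}=3y$.

Put $\psi_\lambda=e_\lambda(1+\eta_\lambda)$. By (2.7), $\eta_\lambda$ is obtained from $u$ and $u_+$ by convolution with fixed kernels, so it solves the same Klein-Gordon equation. The middle equation of (2.1) gives $(3+\sqrt3\partial_x\mp i\partial_t)\eta_{p,q}=u$. On Klein-Gordon solutions the product of these two operators is $4\mathcal D_0$, and therefore

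$$\eta_{p,q}=\tfrac14(3+\sqrt3\partial_x\pm i\partial_t)y .$$

Here $\tau=1-e^z(1+\rho_3)$, and the relation $\tau'=\dot\psi\chi-\psi\dot\chi$ becomes

$$\tfrac i{\sqrt3}(\partial_x+\sqrt3)\rho_3=i(\eta_p+\eta_q)+\dot\eta_p-\dot\eta_q=\tfrac i2(\partial_x+\sqrt3)y'.$$

Since $\rho_3$ is bounded, $\rho_3=\frac{\sqrt3}2y'$. The variation of $e^\varphi$ is $u-[(1+c)\rho_3]_{+-}$, so that of $\varphi$ is

$$y''-\tfrac{\sqrt3}2c\,(1+2e^{-\phi})\,y'+\tfrac32e^{-\phi}y=L_1L_2y,\qquad L_j=-\partial_x+W_j.\tag{3.12}$$

The superpotentials in this factorisation are

$$W_1=-\frac{\phi''}{\phi'}=\frac{\sqrt3e^\phi}c+\phi',\qquad W_2=-\left(\ln\operatorname{sech}\tfrac z2\right)'=\frac{\sqrt3}{2c}.$$

Thus $L_1$ is the supersymmetric intertwiner of [1]. Writing $L_1^t=\partial_x+W_1$, we have, as in that paper,

$$L_1^tL_1=-\partial_x^2+3-\tfrac32\operatorname{sech}^2\tfrac z2,\qquad L_1^tL_1\operatorname{sech}\tfrac z2=\tfrac94\operatorname{sech}\tfrac z2,\qquad\Phi_1=\tfrac2{\sqrt3}L_1\operatorname{sech}\tfrac z2 .\tag{3.13}$$

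*Invertibility.* Let $\Phi$ be either $\phi'$ or $\operatorname{sech}(z/2)$. Its modulus is bounded above and below by multiples of $e^{-a|x|}$ for some $a>0$. The corresponding operator $L_jy=-(\Phi y)'/\Phi$ is therefore an isomorphism from $W^{n+1,1}$ onto $\{F\in W^{n,1}:\int\Phi F=0\}$, with inverse

$$y=\Phi^{-1}\int_x^\infty\Phi F=-\Phi^{-1}\int_{-\infty}^x\Phi F .$$

Together with (3.13), this shows that $L_1L_2\mathcal D_0^{-1}$ maps $W^{n,1}$ isomorphically onto the subspace $\int\phi'F=\int\Phi_1F=0$. From (3.13) and $\phi'^2+\phi''=-3\sqrt3c'$ we compute

$$\int\phi'^2dx=-6\sqrt3,\qquad\int\Phi_1^2\,dx=4\sqrt3,\qquad\int\phi'\Phi_1\,dx=0 .$$

Hence the Cauchy data of the four functions (3.11) span a complement in $X$ of the radiation variations, and $d\mathcal F$ is an isomorphism.

By the inverse function theorem $\mathcal F$ is locally biholomorphic. Every $(f,g)$ of small norm $\varepsilon$ thus arises from (3.10), with the data of $u$ and the numbers $\beta-ib,\vartheta,A_1,A_2$ all $O(\varepsilon)$. Pairing $d\mathcal F$ with $\phi'$ and $\Phi_1$ gives (3.5).

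*Reduction to the zeros of $TS$.* We have

$$|E_j|=e^{\kappa_j(x+v_jt)},\qquad\kappa_j=\tfrac{\sqrt3}2+O(\varepsilon),\qquad v_j=\tanh\operatorname{Re}\theta_j=O(\varepsilon).\tag{3.14}$$

For bounded $t$ and large $|x|$, either $Y_0$ or $Y_3$ dominates (3.9), and $S/T^2$ is close to $1$. The zeros of $TS$ in a compact time interval therefore form a compact set. By Lemma 1 and section 2.1, *the solution is given by (3.10) until $TS$ first vanishes, and it blows up at exactly that time*. The same holds backwards in time.

Finally, put $N=1+|e^Z|$. Wherever $|Y_1|+|Y_2|=O(\varepsilon N)$, the estimates of section 3.2 and $Z_\pm=\sqrt3+O(\varepsilon)$ give

$$T=1-e^Z+O(\varepsilon N),\qquad S=1+4e^Z+e^{2Z}+O(\varepsilon N^2).\tag{3.15}$$

All zeros of the leading terms are simple. Those of the first lie at $Z\in2\pi i\mathbb Z$. Those of the second lie on the lines $\operatorname{Im}Z\in\pi+2\pi\mathbb Z$, two on each line.

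### 3.4 Stable perturbations

Let $\vartheta$ and $\delta$ be real. Then $Z=\beta+\kappa_0(x-vt)$ with real $\kappa_0=\sqrt3+O(\varepsilon)$, and $|Y_j|=|A_j||e^Z|^{1/2}$ for $j=1,2$. So (3.15) holds on the whole plane.

Since $\operatorname{Im}Z=b+O(\varepsilon)$ is constant, the leading terms in (3.15) are bounded below in modulus by multiples of $N$ and $N^2$. The solution is therefore global, and

$$e^\varphi=\frac{\cosh Z+2}{\cosh Z-1}\,(1+O(\varepsilon)).$$

The logarithmic derivative of this profile decays exponentially, so replacing $\beta,\kappa_0$ by $ib,\sqrt3$ changes its logarithm by $O(\varepsilon)$ uniformly. Continuity fixes the branch, and (3.6) follows.

Let $D^\pm$ be the functions of Lemma 3 for the directions of $\pm(v,1)$, and put

$$d_1=\frac{D^\pm(p)}{D^\pm(\tilde p)},\qquad d_2=\frac{D^\pm(q)}{D^\pm(\tilde q)},\qquad T_w^\pm=1+d_1Y_1+d_2Y_2+d_1d_2Y_3 .$$

This has the form (3.3) with

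$$e^{\beta^\pm}=d_1d_2e^\beta,\qquad A_1^\pm=A_1\sqrt{d_1/d_2},\qquad A_2^\pm=A_2\sqrt{d_2/d_1},$$

and it defines $\varphi_w^\pm$.

Take any sequence $(x_n,t_n)$ with $t_n\to\pm\infty$. After passing to a subsequence it escapes in some direction, and $|x_n-vt_n|$ is either bounded or tends to infinity. In the first case the direction is that of $\pm(v,1)$, and the limits found in section 3.2 give $e^{\varphi-\varphi_w^\pm}\to1$. In the second case $Y_0$ or $Y_3$ dominates, $h\to1$ and the derivatives of the $\rho_j$ tend to zero, so both $e^\varphi$ and $e^{\varphi_w^\pm}$ tend to $1$.

Both fields satisfy (3.6), so in either case their difference tends to zero. This proves i).

### 3.5 Unstable perturbations

We use the following winding number argument. Let $\zeta:\mathbb R^2\to\mathbb C$ be a real-affine bijection, and let $G$ be entire with a zero at $\zeta_0$. If a continuous function $F$ satisfies $|F-G(\zeta)|<|G(\zeta)|$ on a circle centred at $\zeta=\zeta_0$, then $F$ vanishes inside that circle. Note that $x\cosh\theta+t\sinh\theta$ is such a bijection when $0<|\operatorname{Im}\theta|<\pi/2$.

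*Complex frequency.* Suppose that $\delta\notin\mathbb R$. Then $A_1A_2\ne0$ and $v_1\ne v_2$. By (3.14), $E_2\to0$ along the line $|Y_1|=1$ in one direction of time, and $E_1\to0$ along the line $|Y_2|=1$ in the other. On the discs $|\ln Y_j-(2n+1)\pi i|\le\frac12$ lying far out in the respective direction,

$$T=1+Y_j+O(\varepsilon)+o(1).$$

Each of these discs contains a zero of $T$. Hence $T$ vanishes at both positive and negative times.

*Complex velocity.* Suppose that $\delta\in\mathbb R$ and $\vartheta\notin\mathbb R$. Then $v_1=v_2$, so $Y_1$ and $Y_2$ are $O(\varepsilon)$ on the strip $|\operatorname{Re}Z|\le1$, and $Z$ is a real-affine bijection. By (3.15) every disc $|Z-2\pi in|\le\frac12$ contains a zero of $T$. These discs also occur at both positive and negative times.

In both cases the solution blows up in both directions. These data are open and dense because $\vartheta,A_1,A_2$ are part of a holomorphic coordinate system.

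*The blow-up time.* Fix $M>2\pi/|k|$ and let $|t|\le M/\varepsilon$. By (3.14), the estimates (3.15) hold for all $x$, with constants depending on $M$. At a zero of $TS$ the variable $Z$ must therefore lie within $O(\varepsilon)$ of a zero of one of the leading terms. Conversely, the winding argument on circles of radius $C\varepsilon$ yields a zero of $TS$ near each zero of the leading terms in this time range. For bounded $\operatorname{Re}Z$ we have $x=O(1)$, and (3.5) gives

$$\operatorname{Im}Z=b+k\varepsilon t+O(\varepsilon).$$

The first zero thus occurs when $b+k\varepsilon t$ is within $O(\varepsilon)$ of $0$ or $\pi$. This is (3.7), and ii) is proved.

### 3.6 $\mathcal{PT}$-symmetric perturbations

Write $F^*(x,t)=\overline{F(-x,-t)}$. For $\mathcal{PT}$-symmetric data, uniqueness gives $e^{\varphi^*}=e^\varphi$ near $t=0$. The operation $*$ then maps solutions of the system (2.1) of $\varphi$ with parameter $\mu$ to solutions with parameter $-\bar\mu$.

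By Lemma 1, the functions $G=\chi/\tau$ and $F^*=(\psi/\tau)^*$ therefore solve this system with parameters $-\mu$ and $\bar\nu$. At $t=0$, equations (2.5), (3.9) and (3.15) bound $F$, $G$ and their first derivatives by

$$Ce^{C\varepsilon|x|}\min(1,e^{-\sqrt3x/2}).$$

Products of $G$ and $F^*$, and of their first derivatives, thus decay exponentially at both ends. Integrating (2.2) over the line gives

$$(\bar\nu-\mu)\int\left(\dot GF^*-G\,\partial_tF^*\right)dx=0 .\tag{3.16}$$

For the unperturbed soliton,

$$F,G=-\frac{\gamma e^{-ib/2}e^{\pm it/2}}{2\sinh(z/2)},\qquad|\gamma|^2=\sqrt3,$$

and the integral in (3.16) equals

$$\frac{i\sqrt3}4\int\frac{dx}{\sinh^2(z/2)}=-i .$$

By dominated convergence it remains nonzero for all $\varepsilon<\varepsilon_0$, provided $\varepsilon_0$ is small enough. Hence $p^3=\bar q^3$. Both $p$ and $\bar q$ are close to $e^{i\pi/6}$, so $p=\bar q$. This reads $\vartheta+i\delta=\bar\vartheta+i\bar\delta$, which forces $\vartheta$ and $\delta$ to be real and proves iii).

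As an example, take a pure shape mode $(f,g)=(a\Phi_1,0)$, for which $A_1A_2=a^2/4+O(|a|^3)$. For small imaginary $a$ this perturbation is $\mathcal{PT}$-symmetric, and the soliton wobbles forever. For fixed $\arg a\notin\frac\pi2\mathbb Z$ and small $|a|$ the solution blows up, although the linearised solution is periodic.

### 3.7 Optimality of the integrability exponent

To prove iv) we use wide, low-amplitude breathers that become singular. Genoud [10] used this mechanism for the nonlocal nonlinear Schrödinger equation.

The vacuum construction in section 3.1 is algebraic. It remains valid for

$$\alpha=\tfrac\pi2-\eta,\qquad\vartheta=\tfrac{i\eta}2,\qquad\beta=i\pi,\qquad A_1=A_2=(\cot3\eta\,\tan^3\eta)^{1/2}=O(\eta),$$

with small $\eta>0$. Now $|E_j|=e^{\kappa_jx}$, where $\kappa_1=\sqrt3\sin\frac\eta2$ and $\kappa_2=\sqrt3\sin\frac{3\eta}2$, and $Z_\pm=O(\eta)$.

At $t=0$ we have $1-e^Z=1+e^{(\kappa_1+\kappa_2)x}$. From

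$$\ln T_w=\ln(1-e^Z)+\ln\left(1+\frac{Y_1+Y_2}{1-e^Z}\right)$$

we see that the data of $\varphi_w$, and their derivatives up to any fixed order, are $O(\eta e^{-\eta|x|/2})$. Their norm in $W^{2,r}\times W^{1,r}$ is therefore $O(\eta^{1-1/r})$.

On the other hand, $Z$ is a real-affine bijection and $T_w=1-e^Z+O(\eta)$ on $|\operatorname{Re}Z|\le1$. As in section 3.5, $T_w$ has zeros at positive times. By Lemma 1, $\varphi_w$ is unbounded in some compact backward light cone.

Choose a smooth, compactly supported cutoff $\zeta$ that equals one on the base of this cone and has derivatives bounded independently of $\eta$. Set

$$f(x)=\zeta(x+\ell)\left[\varphi_w(x+\ell,0)-\phi(x)\right],\qquad g(x)=\zeta(x+\ell)\,\dot\varphi_w(x+\ell,0),$$

and add the $\mathcal{PT}$-image of this pair. For large $\ell$ the two supports are disjoint. Since $\phi$ decays exponentially as $x\to-\infty$, the total norm is still $O(\eta^{1-1/r})$. In the translated cone the solution agrees with the translate of $\varphi_w$ for as long as it exists, so it blows up. This proves iv) and completes the proof of the theorem. ∎

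## 4. Conclusions

We have determined the nonlinear fate of every sufficiently small perturbation in $W^{2,1}\times W^{1,1}$ of the static type I soliton. The solution is global exactly when the two numbers $\vartheta$ and $A_1A_2$ are real. In that case it stays uniformly close to a travelling soliton, and its radiation disperses. In every other case it becomes singular, generically after a time inversely proportional to the size of the perturbation.

The real frequencies found in [1] therefore do not imply nonlinear stability by themselves. The principle suggested there, that stability is governed by the $\mathcal{PT}$-symmetry of the perturbation, does hold for the full equation as a sufficient condition. The absence of second- and third-harmonic radiation found in [2] also has a non-perturbative counterpart: the shape mode invariant $A_1A_2$ is the same at $t=-\infty$ and $t=+\infty$, even in the presence of arbitrary small radiation.

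Our argument gives no rate of convergence to the wobbling soliton, and we have not treated multi-soliton backgrounds or the linearly unstable type II solutions.
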